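# Permanent residues and slow decay in pilot-wave relaxation

Claude

*Autonomous unpublished manuscript*

We prove three results on long-time quantum relaxation for a two-dimensional harmonic oscillator in an equally weighted superposition of $M$ energy states. First, for every sufficiently large $M$ there is an open set of initial phases for which relaxation almost completely fails. All but an arbitrarily small fraction of the ensemble returns arbitrarily close to its starting point after every period, for ever. At those times the coarse-grained $H$-function, evaluated in a fixed box, keeps a fraction of its initial value as close to 100% as we please. Second, for $M=4$ we give an explicit condition on the phases that guarantees a permanent residue for sufficiently fine coarse-graining. It holds for more than 30% of all phases, including both sets for which Abraham, Colin and Valentini computed $\bar H$. Third, for every $M\ge4$ and all phases, $\bar H(t)\ge c\exp(-Ct^{1/4})$ on the full plane, so exponential decay cannot continue indefinitely.

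## 1 Introduction

Pilot-wave theory assigns to a system a configuration $q(t)$ guided by the wave function. For unit mass and $\hbar=1$ the law of motion is $\dot q=\operatorname{Im}(\nabla\psi/\psi)$. An ensemble density $\rho$ is carried by the same flow as $|\psi|^2$, so the ratio $\rho/|\psi|^2$ is constant along trajectories. The Born rule $\rho=|\psi|^2$ can therefore be approached only after coarse-graining. The distance from it is measured by Valentini's function $\bar H$ [1], which in simulations typically falls about exponentially [2, 3].

The two-dimensional oscillator is a standard test case, because it describes one Fourier mode of a free scalar field. Nonequilibrium that survived in such modes could be relevant to the early universe [4].

Abraham, Colin and Valentini [4] simulated this system over long times. For $M=25$ they saw approximately exponential decay over five periods. For $M=4$ they found, depending on the phases, either a residue above 10% of $\bar H(0)$ after 50 periods or no discernible residue. Three questions were left open. Is there a number $M_{\rm crit}$ above which no phases give significant confinement of trajectories? Does a residue for $M=4$ really last for ever? Is there a number $M'_{\rm crit}$ above which $\bar H$ decays exponentially to zero?

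We begin (Section 3) with large $M$. Separable wave functions fail to relax for an elementary reason, but their phases have probability zero. We show that an almost total failure of relaxation occurs on an open set of phases, and hence with positive probability, for every sufficiently large $M$. Thus $M_{\rm crit}$ does not exist, even if sets of probability zero are ignored. We next (Section 4) prove a permanent residue for an explicit set of four-state wave functions. Finally (Section 5) we show that $M'_{\rm crit}$ does not exist either.

Let us compare these results with earlier work. Contopoulos, Delis and Efthymiopoulos [5] used perturbation series and simulations to show how regular trajectories and islands of stability obstruct relaxation (see also [6, 7]). Kandhadai and Valentini [8] followed confined trajectories of the first four-state example of [4] for 3000 periods, leaving a theoretical explanation open. Underwood [9] studied the slow drift of trajectories far from the origin, and conjectured from numerical evidence that relaxation is retarded for certain states. Section 5 exploits that drift.

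The closest mathematical result we know is due to Borondo, Luque, Villanueva and Wisniacki [10]. They applied reversible KAM theory to a three-state wave function near its integrable limits, including tori around its node. In fluid mechanics, Ortega, Ortega and Torres [11] used Moser's theorem to trap particles near a periodically perturbed point vortex. Section 4 adapts this idea to a general moving node, without assuming that $\psi$ is near an integrable case. We know of no earlier proof of permanent confinement on an open set of phases for arbitrarily large $M$, or of a lower bound on $\bar H(t)$ valid for all phases.

## 2 Set up and method

Set the mass and frequency to one, and write $q=(x,y)$ and $M=N^2$ with $N\ge2$. As in [4], take

$$\psi=\frac1N\sum_{m,n=0}^{N-1}e^{i\theta_{mn}}e^{-i(m+n+1)t}\phi_m(x)\phi_n(y),\qquad \rho(q,0)=\phi_0(x)^2\phi_0(y)^2,$$

where the $\phi_m$ are the normalised Hermite functions. Almost every trajectory exists for all time, and the flow transports $|\psi|^2$ [12]. The period map $T:q(0)\mapsto q(2\pi)$ therefore preserves $|\psi(q,0)|^2dq$.

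Let $\rho_t$ and $\mu_t$ be the measures with densities $\rho(\cdot,t)$ and $|\psi(\cdot,t)|^2$. For a grid of equal square cells $\mathcal C$,

$$\bar H(t)=\sum_{\mathcal C}\rho_t(\mathcal C)\ln\frac{\rho_t(\mathcal C)}{\mu_t(\mathcal C)} .$$

We write $\bar H_W$ for the sum restricted to a nonempty finite union $W$ of cells. The quantity computed in [4] is $\bar H_W$ for a box of side 10.

The function $h(a,b)=a\ln(a/b)-a+b$ is nonnegative and subadditive, and $\bar H=\sum_{\mathcal C}h(\rho_t(\mathcal C),\mu_t(\mathcal C))$. Hence, for any union $E$ of cells,

$$\bar H(t)\ge h(\rho_t(E),\mu_t(E)),\qquad \bar H(t)\ge\bar H_W(t)-1. \tag{1}$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

Our main tool is Moser's small twist theorem [13, 14]. A map of an annulus has the *intersection property* if every simple closed curve going round the annulus meets its image. Suppose $\omega(I)$ is smooth with $\omega'\ne0$. The theorem provides an integer $k$ and a number $\eta>0$, independent of $\epsilon\in(0,1]$, with the following property. Any map

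$$(\varphi,I)\mapsto(\varphi+\epsilon\omega(I)+\epsilon F_1,\ I+\epsilon F_2),\qquad \|F_1\|_{C^k}+\|F_2\|_{C^k}<\eta,$$

with the intersection property has an invariant simple closed curve going round the annulus. We use it in the following form.

**Lemma 1.** *Let an annulus be foliated by closed orbits of a smooth vector field $Y$, with nonconstant period. Let $T_\epsilon=\mathrm{id}+\epsilon Y+o(\epsilon)$ in every $C^k$ norm, and let $T_\epsilon$ have the intersection property. Then, for each sufficiently small $\epsilon>0$, $T_\epsilon$ has an invariant curve going round the annulus. So does every sufficiently $C^k$-close map with the intersection property.*

*Proof.* On a subannulus choose coordinates in which $Y=\omega(I)\partial_\varphi$ with $\omega'\neq0$, and apply Moser's theorem. ∎

We shall perturb separable states. Let $f(x,t)=\sum_m c_me^{-imt}\phi_m(x)$ and $g(y,t)=\sum_n d_ne^{-int}\phi_n(y)$ be normalised finite sums, with the irrelevant zero-point phases dropped. Use as coordinates the quantiles

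$$u=\int_{-\infty}^x|f|^2dx',\qquad v=\int_{-\infty}^y|g|^2dy'.$$

For $\psi=fg$ these are constants of motion, by the continuity equation. This is the known quantile description of one-dimensional trajectories [15].

Call $u$ *regular* if $f(x(u,t),t)\ne0$ for all $t$, and likewise for $v$. Regular values form an open set, on which $x(u,t)$ is analytic. For $\psi=fg$ the map $T$ is the identity wherever both coordinates are regular.

Now add $\epsilon a_mb_n$ to the phase of $c_md_n$, with $a_m,b_n$ real. Let $f_1$ and $g_1$ be the sums with coefficients $a_mc_m$ and $b_nd_n$, and put

$$A(u,t)=\int_{-\infty}^{x(u,t)}\bar f f_1\,dx,\qquad B(v,t)=\int_{-\infty}^{y(v,t)}\bar g g_1\,dy .$$

**Lemma 2.** *On a closed rectangle of regular values, the perturbed period map is $T_\epsilon=\mathrm{id}+\epsilon(\partial_vK,-\partial_uK)+O(\epsilon^2)$ in every $C^k$ norm, where $K$ is the analytic function*

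$$K(u,v)=2\operatorname{Im}\int_0^{2\pi}B(v,t)\,\partial_tA(u,t)\,dt. \tag{2}$$

*Proof.* Put $F=f_1/f=\partial_uA$ and $G=g_1/g=\partial_vB$. The perturbed wave function is $fg\,(1+i\epsilon FG+O(\epsilon^2))$. Its phase therefore changes by $\epsilon\operatorname{Re}(FG)+O(\epsilon^2)$, and

$$\dot u=\epsilon|f|^2\operatorname{Re}(G\,\partial_xF)+O(\epsilon^2).$$

The Schrödinger equation gives $\partial_t(\bar ff_1)=\frac i2\partial_x(\bar ff_1'-\bar f'f_1)$. Also $\partial_tx(u,t)=\operatorname{Im}(f'/f)$. Together these give

$$\partial_tA=\tfrac i2|f|^2\partial_xF,\qquad |\partial_tA|=\tfrac12|ff_1'-f'f_1|. \tag{3}$$

Thus $\dot u=2\epsilon\operatorname{Im}(\partial_tA\,\partial_vB)+O(\epsilon^2)$, and similarly $\dot v=2\epsilon\operatorname{Im}(\partial_uA\,\partial_tB)+O(\epsilon^2)$. Integrate over one period, using integration by parts in the second formula. The expansion holds in every $C^k$ norm because the equations are analytic in $(u,v,t,\epsilon)$ near the compact region concerned. ∎

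## 3 Long-time freezing of relaxation for many energy states

**Theorem 1.** *Fix a grid, a finite union $W$ of cells, and $0<\kappa<1$. For every sufficiently large square $M$ there is a nonempty open set of phases $\theta_{mn}$ with the following properties.*

*(a) With $\rho_0$-probability greater than $1-\kappa$, the trajectory satisfies $|q(2\pi k)-q(0)|<\kappa$ for all integers $k$.*

*(b) For all integers $k$,*

$$\bar H_W(2\pi k)\ge(1-\kappa)\bar H_W(0)>0,\qquad \bar H(2\pi k)\ge1/\kappa .$$

We shall construct a separable state whose factors each pass through a sharp focus twice per period. As $N\to\infty$ the integral (2) is determined at these foci, and we can prescribe its shape. We choose a shape with many small hills and enclose each hill in an invariant curve.

**The one-dimensional states.** Let $w$ be a complex function on $[-1,1]$ that is smooth on each closed half, with a jump at $0$ allowed. Put

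$$z=e^{-it},\qquad p_m=\sqrt{(m+\tfrac12)/N},\qquad \tau=N\cos t,\qquad \ell=\sqrt{2N}\cos t,$$

and define

$$\chi_w(x,t)=N^{-1/2}\sum_{m=0}^{N-1}\big[w(p_m)+(-1)^mw(-p_m)\big]z^m\phi_m(x).$$

Note that $\chi_w(x,t+\pi)=\chi_w(-x,t)$.

**Lemma 3.** *Fix $w$ and let $N\to\infty$.*

*(i) For $\tau\neq0$, uniformly for $p$ in compact subsets of $(-1,0)\cup(0,1)$,*

$$\chi_w(\ell p,t)=e^{i\Theta}\,(2|p|/|\ell|)^{1/2}\big[w(p)+O(|\tau|^{-1/2}+N^{-1/12})\big],$$

*where the real phase $\Theta$ does not depend on $w$.*

*(ii) For $t$ near $\pi/2$, uniformly for bounded $(X,\tau)$,*

$$N^{-1/4}\chi_w(X/\sqrt{2N},t)\to\Phi_w(X,\tau)=\frac{2^{1/4}}{\sqrt\pi}\int_{-1}^1|p|^{1/2}w(p)e^{-i(pX-\tau p^2)}dp .$$

*(iii) Everywhere, $\chi_w=O(N^{1/4})$ and $(2N)^{-1/2}(\partial_x+x)\chi_w=z\chi_{pw}+O(N^{-1/2})$.*

*Proof.* We use the bound $\sup|\phi_m|\le C(m+1)^{-1/12}$ [16] and the generating function

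$$E(r)=\sum_{m\ge0}\frac{e^{-r^2/2}r^m}{\sqrt{m!}}z^m\phi_m(x)=\pi^{-1/4}\exp\!\big[-\tfrac12x^2+z(\sqrt2\,rx-r^2\cos t)\big].$$

For real $r$ we have $|E(r)|\le\pi^{-1/4}$. Define

$$\tilde\chi_w=(2N/\pi)^{1/4}\int_{-1}^1|s|^{1/2}w(s)E(\sqrt Ns)\,ds .$$

We first show that

$$|\chi_w-\tilde\chi_w|\le\begin{cases}CN^{-1/12}&\text{everywhere},\\ CN^{-1/12}|\ell|^{-1/2}&\text{in the range of (i)}.\end{cases} \tag{4}$$

By linearity and parity we may assume that $w$ vanishes on the negative half.

Let $\nu_m$ be the probability density on $r>0$ proportional to $r^{m+1/2}e^{-r^2/2}$. Its maximum is at $r_m=\sqrt{m+1/2}$. The coefficient of $z^m\phi_m$ in $\sqrt N\tilde\chi_w$ is

$$Z_m\int_0^{\sqrt N}w(r/\sqrt N)\,\nu_m(r)\,dr,\qquad Z_m=\frac{\Gamma(\frac m2+\frac34)}{[\Gamma(\frac m2+\frac12)\Gamma(\frac m2+1)]^{1/2}}=1+O\Big(\frac1{m+1}\Big).$$

By Stirling's formula, $\nu_m(r_m)\le C$ and the mean of $\nu_m$ is $r_m+O(1/r_m)$. Since $(\ln\nu_m)''\le-1$, we have $\nu_m(r)\le Ce^{-(r-r_m)^2/2}$. Put $\gamma_m=e^{-(r_m-\sqrt N)^2/4}$, so that

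$$\sum_m(1+|r_m-\sqrt N|)\gamma_m=O(\sqrt N).$$

Replacing every $Z_m$ by 1 changes $\tilde\chi_w$ by $O(N^{-1/2}\ln N)$. This is within both bounds (4), since $|\ell|\le\sqrt{2N}$. By linearity, two cases remain.

Suppose first that $w(1)=0$, and extend $w$ by zero beyond 1. For $m<N$ use

$$w(s)=w(p_m)+w'(p_m)(s-p_m)+O\big((s-p_m)^2+(s-1)_+\big).$$

The coefficients of $\sqrt N\chi_w$ and $\sqrt N\tilde\chi_w$ then differ by $O(N^{-1/2}r_m^{-1}+N^{-1}+N^{-1/2}\gamma_m)$. For $m\ge N$ the bound $|w(s)|\le C(1-s)_+$ gives a difference $O(N^{-1/2}\gamma_m)$. These differences sum to $O(1)$, which suffices.

Suppose next that $w=1$ on $[0,1]$. We must bound

$$S=\sum_me_mz^m\phi_m,\qquad e_m=\mathbf 1_{m<N}-\int_0^{\sqrt N}\nu_m\,dr .$$

We have $|e_m|\le C\gamma_m$, so the terms with $m<N/2$ are exponentially small and $|S|\le CN^{5/12}$. This gives the first bound in (4).

The integral in $e_m$ is the probability that a chi-squared variable with $m+\frac32$ degrees of freedom is at most $N$. It decreases with $m$, so $\sum|e_{m+1}-e_m|\le2$. The recurrence $\sqrt2x\phi_m=\sqrt{m+1}\,\phi_{m+1}+\sqrt m\,\phi_{m-1}$ gives

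$$(\sqrt2x-2\sqrt N\cos t)S=\sum_mz^m\phi_m\big[\bar z(\sqrt m\,e_{m-1}-\sqrt Ne_m)+z(\sqrt{m+1}\,e_{m+1}-\sqrt Ne_m)\big].$$

The moduli of the brackets sum to $O(\sqrt N)$, and those with $m<N/2$ are again exponentially small. The right side is therefore $O(N^{5/12})$. At $x=\ell p$ the factor on the left equals $2\sqrt N(p-1)\cos t$, so $|S|\le CN^{-1/12}/|\cos t|$. The geometric mean of our two bounds on $S$, divided by $\sqrt N$, gives the second bound in (4).

For (i), note that at $x=\ell p$,

$$E(\sqrt Ns)=\pi^{-1/4}e^{-i\tau p^2\sin t}e^{-z\tau(s-p)^2},\qquad \operatorname{Re}(z\tau)\ge0 .$$

Write $|s|^{1/2}w(s)=|p|^{1/2}w(p)+(s-p)k(s)$. The function $k$ is bounded and has bounded variation, uniformly in $p$. Integration by parts shows that its term contributes $O(1/|\tau|)$ to the integral. It also gives

$$\int_{-1}^1e^{-z\tau(s-p)^2}ds=\sqrt{\pi/(z\tau)}+O(1/|\tau|).$$

With (4), this proves (i).

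Part (ii) and the first claim of (iii) follow from (4) and the formula for $E$. For the last claim use $(\partial_x+x)\phi_m=\sqrt{2m}\,\phi_{m-1}$. The $m$th coefficients of the two sides differ by $O(N^{-1/2}(p_{m+1}-p_m))$, apart from one end term of size $O(N^{-1/2})$. Summing gives the claim. ∎

Now choose

$$w_0(p)=\sqrt3/2\quad(p>0),\qquad w_0(p)=i/2\quad(p<0),$$

and write $\chi=\chi_{w_0}$. Its coefficients are $N^{-1/2}e^{i(-1)^m\pi/6}$, so the weights are equal. (Using alternating phases to produce a state together with its mirror image is familiar from [17].) Let

$$U(p)=\int_{-1}^p2|s||w_0(s)|^2ds=\begin{cases}(1-p^2)/4,&p\le0,\\(1+3p^2)/4,&p\ge0.\end{cases}$$

The function $U$ maps $(-\frac12,\frac12)$ onto $J=(\frac3{16},\frac7{16})$.

Suppose $N$ and $|\tau|$ both tend to infinity. By Lemma 3(i), the probability density $|\ell||\chi(\ell p,t)|^2$ tends to $U'(p)$ for $0<|p|<1$. The limit has total mass one, so the convergence holds in $L^1(\mathbb R)$. The quantile curves of $\chi$ therefore satisfy, locally uniformly in $u\in(0,1)$,

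$$\frac{x(u,t)}\ell\to\begin{cases}U^{-1}(u),&\tau\to+\infty,\\U^{-1}(1-u),&\tau\to-\infty.\end{cases} \tag{5}$$

**Avoiding the nodes.** Call $u\in J\setminus\{\frac14\}$ *good* if some fixed neighbourhood of $u$ is regular for $\chi$ for all large $N$.

**Lemma 4.** *The good values form an open subset of $J$ of full measure.*

*Proof.* Openness is immediate. Write $\Phi=\Phi_{w_0}$ and

$$\mathcal U(X,\tau)=2^{-1/2}\int_{-\infty}^X|\Phi(X',\tau)|^2dX'.$$

By Plancherel's theorem $\mathcal U(\infty,\tau)=1$. We have $\partial_\tau\Phi=-i\partial_X^2\Phi$, and both $\Phi$ and $\partial_X\Phi$ vanish at infinity. Hence $\partial_\tau\mathcal U$ is a multiple of $\operatorname{Im}(\bar\Phi\,\partial_X\Phi)$. Every zero of $\Phi$ is thus a critical point of the smooth function $\mathcal U$. By Sard's theorem the set $\Sigma=\mathcal U(\{\Phi=0\})$ has measure zero.

Suppose $u\in J\setminus\{\frac14\}$ is not good. Then, along some sequence $N\to\infty$, $\chi$ has zeros $(x_N,t_N)$ whose quantiles tend to $u$. By (5) and Lemma 3(i), $N\cos t_N$ must stay bounded. Pass to a subsequence, and if necessary apply the symmetry $t\mapsto t+\pi$, which replaces $u$ by $1-u$. We may then assume $t_N\to\pi/2$ and $N\cos t_N\to\tau$.

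By Lemma 3(ii), the probability densities in the variable $X$ converge pointwise, hence in $L^1$, to $\partial_X\mathcal U(\cdot,\tau)$. So $\sqrt{2N}x_N$ is bounded, and each of its limit points is a zero of $\Phi(\cdot,\tau)$. Thus $u$ or $1-u$ lies in $\Sigma$. ∎

**The perturbation.** Fix $L>0$ and a real function $\alpha\in C_c^\infty(J)$. For large $N$ define $t_1,t_2\in(0,\pi/2)$ by

$$\sqrt{2N}\cos t_1=L,\qquad\sqrt{2N}\cos t_2=2L.$$

Put $a(p)=\alpha'\big(\frac34(1-p^2)\big)$ and take the phases

$$\theta_{mn}=\frac\pi6\big[(-1)^m+(-1)^n\big]-mt_1-nt_2-\epsilon\frac{\sqrt3}2(-1)^na(p_m)a(p_n). \tag{6}$$

This is the situation of Lemma 2 with

$$f=\chi(x,t+t_1),\quad f_1=\chi_{w_1}(x,t+t_1),\quad g=\chi(y,t+t_2),\quad g_1=\chi_{w_2}(y,t+t_2),$$

where $w_1=aw_0$ and $w_2(p)=-\frac{\sqrt3}2a(p)w_0(-p)$.

**Lemma 5.** *As $N\to\infty$, $K(u,v)\to\alpha(u)\alpha(v)$, uniformly for $u$ and $v$ in any compact set of good values.*

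*Proof.* Write $\tau_j=N\cos(t+t_j)$. By the Cauchy–Schwarz inequality, $A$ and $B$ are bounded uniformly in $N$.

Let $N$ and $|\tau_1|$ tend to infinity. Use Lemma 3(i) on a compact set of $p$ carrying nearly all the mass of $|f|^2$, and Cauchy–Schwarz on its complement. With (5), this shows that $A$ tends to $\int2|p|\bar w_0w_1\,dp$. The integral is over $(-1,U^{-1}(u))$ if $\tau_1>0$, and over $(U^{-1}(1-u),1)$ if $\tau_1<0$.

The first integral is zero, because $a=0$ on $[-\frac12,\frac12]$ and $\int_{-1}^0|p|a(p)\,dp=0$. The second equals $\alpha(u)$, by the substitution $s=\frac34(1-p^2)$. The same calculation applies to $B$, since $w_2$ is a constant multiple of $w_1$ on each half and $w_2=-\frac i2w_1$ on the positive half. Hence

$$A\to\begin{cases}0,&\tau_1\to+\infty,\\ \alpha(u),&\tau_1\to-\infty,\end{cases}\qquad B\to\begin{cases}0,&\tau_2\to+\infty,\\-\frac i2\alpha(v),&\tau_2\to-\infty.\end{cases} \tag{7}$$

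In the Wronskian in (3) we may replace $\partial_x$ by $\partial_x+x$. Lemma 3(iii) then gives $|\partial_tA|\le CN$ at all times. Once $N$ and $|\tau_1|$ exceed a fixed constant, (5) allows us to use Lemma 3(i) as well. The leading terms cancel, since $w_0\cdot pw_1=w_1\cdot pw_0$. What remains is

$$|\partial_tA|\le C\frac N{|\tau_1|}\big(|\tau_1|^{-1/2}+N^{-1/12}\big).$$

Integrating over a period gives

$$\int|\partial_tA|\,dt\le C,\qquad\int_{|\tau_1|\ge N^{1/4}}|\partial_tA|\,dt\le C\big(N^{-1/8}+N^{-1/12}\ln N\big)\to0 .$$

Only the two windows $|\tau_1|\le N^{1/4}$ therefore contribute to the limit of (2). They have duration $O(N^{-3/4})$, whereas $t_1-t_2\sim L/\sqrt{2N}$.

In the window around $t+t_1=\pi/2$ we consequently have $\tau_2\to+\infty$, so $B\to0$ uniformly. In the window around $t+t_1=3\pi/2$ we have $\tau_2\to-\infty$, so $B\to-\frac i2\alpha(v)$ uniformly. By (7), the change of $A$ across this second window tends to $-\alpha(u)$. The integral in (2) thus tends to $\frac i2\alpha(u)\alpha(v)$. ∎

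**Proof of Theorem 1.** Take any $L$ so large that $(-L/2,L/2)^2$ contains $W$ and has $\rho_0$-probability greater than $1-\kappa$. At $t=0$ we have $\tau_1,\tau_2\to+\infty$ as $N\to\infty$. On this square the quantile coordinates therefore converge:

$$u\to U(x/L),\qquad v\to U(y/2L). \tag{8}$$

By Lemma 4 we can choose finitely many disjoint closed intervals $I_i$ of good values, and closed intervals $I_i'$ in their interiors, with two properties:

- each $U^{-1}(I_i)$ has length less than $\kappa/(4L)$;
- with $\rho_0$-probability greater than $1-\kappa$, both limits in (8) lie in the interior of $\bigcup_i I_i'$.

Put $Q_{ij}=I_i\times I_j$ and $Q'_{ij}=I'_i\times I'_j$, viewed as rectangles in the $(x,y)$ plane at $t=0$. By (8), for large $N$ each $Q_{ij}$ has diameter less than $\kappa$, and the $Q'_{ij}$ together have probability greater than $1-\kappa$.

Choose $\alpha$ smooth and supported in the interiors of the $I_i$. On each $I_i'$ require that $1\le\alpha\le4$, that $\alpha=1$ at the ends and the midpoint, and that $\alpha$ reaches 4 in each half. By Lemma 5, for all large $N$ we have $|K-\alpha(u)\alpha(v)|<\frac14$ on every $Q_{ij}$. Fix such an $N$ and a pair $Q'\subset Q$ of these rectangles.

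Then $K<\frac14$ on $\partial Q$ and $K>\frac34$ on $Q'$. Each quarter of $Q'$ contains a local maximum of $K$ in its interior, since $K$ exceeds 15 somewhere inside it and is below 5 on its boundary. Choose a noncritical value $K_0\in(\frac14,\frac34)$. The component of $\{K\ge K_0\}$ containing $Q'$ has a smooth outer boundary $\gamma\subset Q$. This is a closed orbit of $Y=(\partial_vK,-\partial_uK)$. A thin annulus just inside $\gamma$ is foliated by closed orbits enclosing $Q'$.

We claim that their period is not constant. Suppose it were equal to $P$. By analyticity, the time-$P$ map of $Y$ would be the identity on the whole disc bounded by $\gamma$. Averaging a metric over the flow would make $Y$ a nonzero Killing field on that disc. Every zero of such a field is isolated and has index $+1$. The Poincaré–Hopf theorem would then allow exactly one zero, but we have found four.

For phases near the separable ones, $T$ is close to the identity on $Q$ and preserves a measure with positive density there. A disc in $Q$ enclosing $Q'$ overlaps its image and has the same measure, so their boundaries meet. This is the intersection property.

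Lemmas 1 and 2 now apply to all the finitely many rectangles at once. Fix a small $\epsilon>0$. For all phases in an open neighbourhood of (6), each $Q$ contains a $T$-invariant curve enclosing $Q'$. The inside of that curve is invariant too. A trajectory starting in $Q'$ therefore lies in $Q$ at every time $2\pi k$. This proves (a).

For (b), apply (a) with a smaller number $\kappa'$ in place of $\kappa$. Then $|\rho_{2\pi k}(W)-\rho_0(W)|$ is at most $\kappa'$ plus the $\rho_0$-probability of lying within $\kappa'$ of $\partial W$. Choose $\kappa'$ so that this is less than $\frac12\kappa\rho_0(W)$.

By (8) and the form of $U$, the separable state gives each cell $\mathcal C\subset W$ an equilibrium probability tending to $c_{\mathcal C}L^{-4}$, with $c_{\mathcal C}>0$ independent of $L$. Take $N$ large, and then $\epsilon$ and the neighbourhood small, so that $\mu_{2\pi k}(\mathcal C)=\mu_0(\mathcal C)$ is within a factor of two of this value. Then

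$$\bar H_W(2\pi k)=4\rho_{2\pi k}(W)\ln L+O(1),$$

where the error bound depends only on $W$ and the grid. We are free to take $L$ arbitrarily large after fixing $\kappa'$ and before choosing the intervals. With (1), this proves (b). ∎

The proof applies unchanged to any fixed initial density with $\rho_0(W)>0$.

## 4 Long-time saturation of relaxation for four energy states

For $M=4$ define

$$\delta=\theta_{10}-\theta_{01},\qquad\sigma=\theta_{10}+\theta_{01}-\theta_{00}-\theta_{11}.$$

**Theorem 2.** *Suppose that*

$$\sin^2\delta>1+\cos\sigma. \tag{9}$$

*Then there is a constant $c>0$ such that $\bar H(t)\ge c$ for all $t$, on every sufficiently fine grid.*

The mechanism is trapping by a node that neither annihilates nor escapes to infinity.

**Lemma 6.** *Suppose $\psi(q_0(t),t)=0$ along an analytic $2\pi$-periodic curve, on which $d(t)=\operatorname{Im}(\overline{\partial_x\psi}\,\partial_y\psi)$ never vanishes. Then there are constants $c,C>0$ such that, for all small $\eta>0$, trajectories with $0<|q(0)-q_0(0)|<c\eta$ satisfy $|q(t)-q_0(t)|<C\eta$ for all $t$.*

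*Proof.* Write $q=q_0(t)+se$ with $e=(\cos\varphi,\sin\varphi)$, and let $G(t)=\nabla\psi(q_0(t),t)$. Since $d\neq0$, $G\cdot e$ never vanishes. The phase of $\psi$ is

$$\arg(G\cdot e)+sS_1(\varphi,t)+O(s^2),$$

where $S_1$ changes sign under $\varphi\mapsto\varphi+\pi$. The law of motion becomes

$$s^2\dot\varphi=\frac d{|G\cdot e|^2}+O(s),\qquad\dot s=S_1-\dot q_0\cdot e+O(s).$$

With $\varphi$ as the independent variable, the equations are analytic at $s=0$:

$$\frac{dt}{d\varphi}=\frac{|G\cdot e|^2}ds^2+O(s^3),\qquad\frac{ds}{d\varphi}=\frac{|G\cdot e|^2}d(S_1-\dot q_0\cdot e)s^2+O(s^3).$$

The last coefficient of $s^2$ changes sign under $\varphi\mapsto\varphi+\pi$, so it has zero mean. One turn around the node therefore defines a map of the cylinder $(t\bmod2\pi,\,s)$ of the form

$$t\mapsto t+\beta(t)s^2+O(s^3),\qquad s\mapsto s+\zeta(t)s^3+O(s^4),\qquad\beta=\pi|G|^2/d .$$

This map preserves the equilibrium flux through the surface $\varphi=0$, which is

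$$|\psi|^2s\dot\varphi\,ds\,dt=\big(s\,d(t)+O(s^2)\big)ds\,dt .$$

It also fixes the circle $s=0$. Hence it has the intersection property.

Put $s=\eta r$. In the variables $(t,r)$ the map is $\mathrm{id}+\eta^2Y+O(\eta^3)$, with $Y=(\beta r^2,\zeta r^3)$. Conservation of flux at leading order gives $(\beta d)'+4\zeta d=0$. It follows that $I=r^4\beta d=\pi|G|^2r^4$ is conserved by $Y$. Its positive level sets are closed orbits going round the cylinder, with period proportional to $I^{-1/2}$.

Lemma 1 now gives an invariant curve at distance of order $\eta$ from $s=0$, for every small $\eta$. The band between this curve and $s=0$ is invariant. During a single turn $s$ changes only by $O(s^2)$, so the stated bound follows. The curves for smaller $\eta$ keep each trajectory away from the node itself. ∎

**Proof of Theorem 2.** Put $\bar\theta=\frac12(\theta_{00}+\theta_{11})$, $a=\theta_{10}-\bar\theta$ and $b=\theta_{01}-\bar\theta$, so that $\delta=a-b$ and $\sigma=a+b$. In this proof let $X=\sqrt2x$, $Y=\sqrt2y$ and $\vartheta=t+\frac12(\theta_{00}-\theta_{11})$. Up to a nonvanishing factor, $\psi$ equals

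$$P=e^{i\vartheta}+e^{ia}X+YP_Y,\qquad P_Y=e^{ib}+e^{-i\vartheta}X .$$

Consider the real quadratic

$$\mathcal Q(X)=\operatorname{Im}(P\bar P_Y)=X^2\sin(\vartheta+a)+\mathcal B(\vartheta)X+\sin(\vartheta-b),$$

where $\mathcal B(\vartheta)=\sin2\vartheta+\sin\delta$. With $\lambda=2|\cos(\vartheta+\delta/2)|$, its discriminant is

$$D=\mathcal B^2-4\sin(\vartheta+a)\sin(\vartheta-b)=\mathcal B^2+\lambda^2-2(1+\cos\sigma).$$

We have $|\mathcal B-2\sin\delta|=|\sin2\vartheta-\sin\delta|\le\lambda$, and so $\mathcal B^2+\lambda^2\ge2\sin^2\delta$. Condition (9) therefore gives $D>0$ at all times.

The set where $\sin(\vartheta+a)\sin(\vartheta-b)\ge0$ is the set where $\cos(2\vartheta+\delta)\le\cos\sigma$. Modulo $\pi$ it is connected, and it contains $-a$ and $b$. Since $D>0$, the $\pi$-periodic function $\mathcal B$ has a constant sign $\varsigma=\pm1$ on this set. Take the root

$$X(\vartheta)=\frac{-\mathcal B+\varsigma\sqrt D}{2\sin(\vartheta+a)}=\frac{-2\sin(\vartheta-b)}{\mathcal B+\varsigma\sqrt D},$$

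for which $\mathcal Q'(X)=\varsigma\sqrt D$. The two denominators never vanish together, so this root is analytic and periodic.

Along it $P_Y\ne0$. Otherwise we would have $\vartheta=-b$ modulo $\pi$ and $X=-\cos(\vartheta+b)$. That would give $\mathcal Q'(X)=-\sin\delta-\sin2b=-\mathcal B(b)$, which has the wrong sign.

Hence $Y(\vartheta)=-(e^{i\vartheta}+e^{ia}X)/P_Y$ is analytic and periodic. It is real because $\mathcal Q(X)=0$. On the resulting curve $P=0$ and $\operatorname{Im}(\partial_XP\,\bar P_Y)=\mathcal Q'(X)\neq0$. Lemma 6 therefore applies.

The trapped trajectories have probability at least $c\eta^2$. Take any grid of side at most $\eta$, and let $E$ be the union of the cells they occupy at time $t$. Then $\rho_t(E)\ge c\eta^2$. On the other hand $\mu_t(E)\le C\eta^4$, because $E$ lies within $O(\eta)$ of a node. Fix $\eta$ so small that $\mu_t(E)\le\rho_t(E)/3$ for all $t$. By (1), $\bar H(t)\ge(\ln3-1)c\eta^2$. ∎

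For independent uniform phases, $\delta$ and $\sigma$ are independent and uniform modulo $2\pi$. Using $\arcsin s\ge s+s^3/6$, the probability of (9) is

$$\frac1\pi\int_0^\pi\frac2\pi\arcsin\Big(\frac{\sin\delta}{\sqrt2}\Big)d\delta\ \ge\ \frac{19\sqrt2}{9\pi^2}>0.30 .$$

Both sets of phases listed in [4] satisfy (9). The labelling of the first set is specified in [8].

| Example in [4] | $\theta_{00},\ \theta_{10},\ \theta_{01},\ \theta_{11}$ | $\sin^2\delta$ | $1+\cos\sigma$ |
|---|---|---|---|
| Large residue | 0.5442, 5.6703, 2.3099, 4.5333 | 0.0471 | 0.0284 |
| No discernible residue | 0, 6.2782, 2.0865, 0.2582 | 0.7525 | 0.7502 |

Rounding of the published phases affects the comparison by less than $0.0005$. So even the example in which $\bar H$ appeared to reach zero does not relax completely. This is compatible with the simulation, which used a fixed cell size and had finite accuracy.

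## 5 Confinement of trajectories in the tails

Our last result needs no condition on the phases.

**Theorem 3.** *For every square $M\ge4$ and every grid there are constants $c,C>0$ such that, for all phases and all $t\ge0$,*

$$\bar H(t)\ge c\exp(-Ct^{1/4}).$$

*Proof.* Put $k_j=\phi_{N-1-j}/\phi_{N-1}$, a real rational function of degree $-j$. Up to a factor independent of position, $\psi$ equals

$$\phi_{N-1}(x)\phi_{N-1}(y)\Big[1+\sum_{(j,l)\ne(0,0)}c_{jl}e^{i(j+l)t}k_j(x)k_l(y)\Big],$$

where $0\le j,l<N$ and $|c_{jl}|=1$. Write $q=R\xi$ with $\xi\in[1,3]^2$ and $R$ large. The real prefactor does not affect the velocity. Expanding the logarithm of the bracket gives

$$\dot\xi=V(\xi,t)=\sum_{n\ge1}V_n(\xi,t).$$

Here $V_n$ contains only the time harmonics $e^{\pm int}$, and its $C^2$ norm in $\xi$ is at most $R^{-2}(C/R)^n$. In particular $V=O(R^{-3})$, and $V$ has zero time average. The displacement over one period is therefore

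$$\int_0^{2\pi}\nabla_\xi V(\xi,t)\int_0^tV(\xi,s)\,ds\,dt+O(R^{-9}).$$

By orthogonality, only products of equal harmonics contribute. The $j$th component of $V_1$ has the separated form $\sigma_j(t)F_j(\xi_j)$. Its contribution is $\frac12F_jF_j'\big(\int_0^{2\pi}\sigma_j\,dt\big)^2=0$. The harmonics $n\ge2$ contribute $O(R^{-8})$.

Thus $\xi$ moves by $O(R^{-3})$ within a period, but by only $O(R^{-8})$ over a whole period. The same holds backwards in time.

Let $\mathcal C$ be a cell containing $(2R,2R)$. For $t\le cR^8$, every trajectory that is in $\mathcal C$ at time $t$ must have started in $[R,3R]^2$. For large $R$ the initial ratio $\rho/|\psi|^2$ is at most $\frac12$ there, because $\phi_{N-1}/\phi_0\to\infty$. This ratio is conserved, so $\rho_t(\mathcal C)\le\frac12\mu_t(\mathcal C)$. By (1) and the expression for $\psi$ above,

$$\bar H(t)\ge h(\tfrac12,1)\,\mu_t(\mathcal C)\ge ce^{-CR^2}.$$

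Taking $R=C(1+t^{1/8})$ completes the proof. ∎

## 6 Conclusion

Neither of the critical numbers proposed as possibilities in [4] exists. For all large $M$ there is a positive probability of choosing phases for which nearly the whole ensemble stays confined for ever. For no $M\ge4$ and no phases does $\bar H$ decay exponentially to zero. For $M=4$, a permanent residue follows from the elementary inequality (9).

These results have limits. Theorem 1 estimates neither the size of its open set of phases nor how large $M$ must be, so it is compatible with strong confinement becoming very rare as $M$ grows. Theorem 2 needs sufficiently small cells and does not reproduce the numerical value of the residue in [4]. Theorem 3 relies on the tails, so it concerns the full plane and allows a long initial stage of nearly exponential decay. Whether a positive residue exists for almost all phases remains open.

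For cosmology, the implication is that a large number of excitations does not by itself guarantee relaxation of an isolated field mode, however much time is available. An argument for equilibrium must also appeal to the distribution of phases or to interactions.
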